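\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\bu}{\mathbf u}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Optimal distance weights on H\"older domains]{Optimal distance weights for the Poincar\'e and Korn inequalities and the divergence equation on H\"older domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-Garc\'ia and Ojea proved the improved Poincar\'e, fractional Poincar\'e and Korn inequalities, and solved the divergence equation, on H\"older-$\alpha$ domains with the weights $d^a$, where $d$ is the distance to the boundary and $a>-\alpha$. We extend these four results down to the integrability threshold of $d^a$, with a sharp shift of the exponent that depends on the Minkowski dimension of the boundary. We also show that their Korn inequality is not optimal in the plane: the critical exponent of the weight on the symmetric gradient is $\max\{a-(1-\alpha)p,-1\}$ instead of $a-(1-\alpha)p$. In dimension three, a family of twisted fractal towers shows that no such improvement is possible.
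\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain and let $d$ be the distance to $\partial\Omega$. Many estimates can be carried from cubes to $\Omega$ by splitting a function of mean zero into pieces of mean zero supported on cubes. The idea is due to Bogovskii \cite{Bo}, and it was developed for irregular domains in \cite{DRS,DMRT,L}. When $\partial\Omega$ has cusps, the two sides of the resulting estimates carry different powers of $d$. For $1<p<\infty$, the basic examples are the improved Poincar\'e inequality
\begin{equation}\tag{P}\label{P}
\inf_{k\in\R}\int_\Omega|f-k|^pd^a\le C\int_\Omega|\nabla f|^pd^b,\qquad f\in W^{1,p}_{\rm loc}(\Omega),
\end{equation}
and Korn's inequality
\begin{equation}\tag{K}\label{K}
\inf_{A=-A^t}\int_\Omega|D\bu-A|^pd^a\le C\int_\Omega|\varepsilon(\bu)|^pd^c,\qquad \bu\in W^{1,p}_{\rm loc}(\Omega)^n,
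\end{equation}
where $\varepsilon(\bu)$ is the symmetric part of $D\bu$. The corresponding statements \eqref{Div} for the divergence equation and \eqref{F} for the fractional Poincar\'e inequality are given in Section \ref{s:app}.

Using a discrete Hardy inequality on trees, L\'opez-Garc\'ia and Ojea \cite{LO1} obtained these four results on every H\"older-$\alpha$ domain for
\begin{equation}\label{old}
a>-\alpha,\qquad b=a+\alpha p,\qquad c=a-(1-\alpha)p .
\end{equation}
(In their notation $a=\beta p$.) This extended \cite{BS,ADL,DL,L,DD}. In \cite{LO2} they treated John domains for $a>-(n-\dim_A\partial\Omega)$, where $\dim_A$ is the Assouad dimension. We know of no improvement of \eqref{old} for general H\"older domains. We give two, and then study their optimality.

The first improvement concerns the range of $a$. Consider the conditions
\begin{align}
|\{x\in\Omega: d(x)<r\}|&\le Cr^\kappa &&(r>0),\label{M}\\
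|\{x\in\Omega\cap B(z,R): d(x)<r\}|&\le CR^n(r/R)^\lambda &&(z\in\R^n,\ 0<r<R).\label{A}
\end{align}
The first holds for $\kappa<n-\overline{\dim}_M\partial\Omega$, where $\overline{\dim}_M$ is the upper Minkowski dimension, and it holds with $\kappa=\alpha$ on every H\"older-$\alpha$ domain. Conditions of this kind were used for other weighted Poincar\'e inequalities in \cite{EH}. The second holds for $\lambda<n-\dim_A\partial\Omega$.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^n$ be a bounded H\"older-$\alpha$ domain and let $0<\alpha\le\lambda\le\kappa\le1$. Assume \eqref{M} and, if $\lambda>\alpha$, also \eqref{A}. For $a>-\kappa$ set
\[
b^*(a)=\begin{cases}a+\alpha p&\text{if } a\ge-\lambda,\\[1mm]
a+\alpha p-\dfrac{n-1+\alpha-\kappa}{\kappa-\lambda}\,|a+\lambda|&\text{if } a<-\lambda.\end{cases}
\]
Let $b\le b^*(a)$, with strict inequality if $a=-\lambda$. Then \eqref{P}, \eqref{Div} and \eqref{F} hold, and \eqref{K} holds with $c=b-p$.
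\end{theorem}

The case $\lambda=\kappa=\alpha$ is \eqref{old}. If $d^{-\kappa}\in L^1(\Omega)$, then \eqref{M} holds. Hence, on each H\"older domain, the theorem reaches every $a$ above the integrability threshold of $d^a$. Moreover, the exponents $b$ and $c$ in \eqref{old} remain valid for all $a>-\max\{\alpha,n-\dim_A\partial\Omega\}$.

The second improvement needs no information about dimensions.

\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be a bounded H\"older-$\alpha$ domain and let $a>-\alpha$. Then \eqref{K} holds for every $c<-1$, and also for $c=-1$ if $p\le2$. If $a\ge0$, it is enough that $\partial\Omega$ be locally the graph of a continuous function.
\end{theorem}

For example, every bounded planar domain with continuous boundary satisfies
\[
\inf_{A=-A^t}\int_\Omega|D\bu-A|^2\le C\int_\Omega\frac{|\varepsilon(\bu)|^2}{d},
\]
while \eqref{old} requires the weight $d^{-2(1-\alpha)}$, which is more singular when $\alpha<1/2$. The exponent $c$ in \eqref{old} is described in \cite{LO1} as optimal, with reference to the cusps of \cite{ADLg}. However, the usual test fields bend a thin cusp, and their strain does not vanish on its sides. They therefore give no information when $c\le-1$.

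\begin{theorem}\label{T3}
Let $0<\alpha<1$.
\begin{enumerate}
\item[(i)] Let $n\ge2$ and $\lambda=\alpha\le\kappa\le1$. There is a bounded H\"older-$\alpha$ domain satisfying \eqref{M} with the following property, for every $a>-\kappa$. If $b>-1$ is not allowed by Theorem \ref{T1}, then \eqref{P}, \eqref{Div} and \eqref{F} fail. If $c>-1$ is not allowed by Theorem \ref{T1}, then \eqref{K} fails.
\item[(ii)] If $a>-\alpha$ and $c>a-(1-\alpha)p$, then \eqref{K} fails on some bounded H\"older-$\alpha$ domain in $\R^3$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $0<\alpha<1$ and $a>-\alpha$. The supremum of the exponents $c$ for which \eqref{K} holds on all bounded H\"older-$\alpha$ domains of $\R^n$ is
\[
\max\{a-(1-\alpha)p,\,-1\}\quad\text{if }n=2,\qquad\qquad a-(1-\alpha)p\quad\text{if }n=3 .
\]
\end{corollary}

If $n=2$ or $a\ge-\alpha$, then $b^*(a)>-1$, so Theorems \ref{T1} and \ref{T3} determine exactly the exponents $b$ that are valid under \eqref{M}. The cases we leave undecided all have $b\le-1$ or $c\le-1$. For $a>-\alpha$ they concern only \eqref{K}: the endpoint $c=-1$ when $n=2$ and $p>2$, and the range $a-(1-\alpha)p<c\le-1$ when $n\ge4$.

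Section \ref{s:hardy} contains the Hardy inequality that we need, and Section \ref{s:dec} a decomposition and a smoothing lemma on arbitrary domains. Section \ref{s:holder} treats H\"older domains, and Section \ref{s:app} completes the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s:plane} and \ref{s:opt}. A planar construction used in Section \ref{s:opt} is carried out in Appendix \ref{s:appendix}.

\section{A discrete Hardy inequality on the dyadic tree}\label{s:hardy}

From now on $\frac1p+\frac1q=1$. The symbols $\lesssim$ and $\sim$ hide constants that may depend on the domain and on the exponents.

Let $\D_k$ be the set of dyadic subcubes $I$ of $I_0=[0,1)^{n-1}$ with side $\ell_I=2^{-k}$. Their union $\D$ is a tree with root $I_0$, and we write $\hat I$ for the parent of $I$. Hardy inequalities on trees are characterized in \cite{EHP,ARS}, and a practical sufficient condition is given in \cite{LO1}. We use another elementary condition, which allows the mass below a vertex of level $k$ to be concentrated near a much deeper level $\theta k$.

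\begin{lemma}\label{hardy}
Let $\mu_J\ge0$ for $J\in\D$. Suppose that for some $\gamma\in\R$, $\theta\ge1$ and $\epsilon>0$,
\begin{equation}\label{hcond}
\sum_{J\in\D_j,\,J\subset I}\mu_J\lesssim 2^{-k\gamma}\,2^{-\epsilon|j-\theta k|}\qquad(I\in\D_k,\ j\ge k).
\end{equation}
Then, for all real numbers $\delta_I$,
\[
\sum_{J\in\D}\mu_J\Big|\sum_{I\supset J}\delta_I\Big|^p\lesssim\sum_{I\in\D}\ell_I^\gamma|\delta_I|^p .
\]
\end{lemma}

\begin{proof}
Let $X_j^p$ be the part of the left side with $J\in\D_j$, and let $Y_k^p$ be the part of the right side with $I\in\D_k$. By Minkowski's inequality,
\[
X_j\le\sum_{k\le j}\Big(\sum_{I\in\D_k}|\delta_I|^p\sum_{J\in\D_j,\,J\subset I}\mu_J\Big)^{1/p}\lesssim\sum_k2^{-\epsilon|j-\theta k|/p}\,Y_k .
\]
This matrix has bounded row and column sums, so it is bounded on $\ell^p$ by Schur's test.
\end{proof}

\section{A decomposition of functions}\label{s:dec}

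Fix a Whitney decomposition $\{Q\}$ of $\Omega$, see \cite[Chapter VI]{St}. Let $\ell_Q$ be the side of $Q$ and let $Q^*$ be the interior of $\frac98Q$. The cubes $Q^*$ have bounded overlap, and $d\sim\ell_Q$ on $Q^*$. We call $Q$ and $Q'$ neighbors if $Q^*\cap Q'^*\ne\emptyset$. In that case $\ell_Q\sim\ell_{Q'}$, and the intersection contains a cube of comparable side. Let $\phi_Q\in C_c^\infty(Q^*)$ be a partition of unity with $|D^j\phi_Q|\lesssim\ell_Q^{-j}$.

The two lemmas of this section follow known arguments, and we include the proofs to cover our exponents. The first comes from \cite{DMRT}, see also \cite{JK}.

\begin{lemma}\label{dec}
Suppose that $d^a\in L^1(\Omega)$, that $b\le a+p$, and that \eqref{P} holds. Let $g\in L^q(\Omega,d^{-aq/p})$ have integral zero. Then $g=\sum_Qg_Q$, where $g_Q$ is supported in $Q^*$, $\int g_Q=0$, and
\[
\sum_Q\int|g_Q|^qd^{(p-b)q/p}\lesssim\int_\Omega|g|^qd^{-aq/p}.
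\]
Moreover, $\sum_Q\int g_Qf=\int gf$ whenever $f\in W^{1,p}_{\rm loc}(\Omega)$ and $\nabla f\in L^p(\Omega,d^b)$.
\end{lemma}

\begin{proof}
By \eqref{P}, the functional $\nabla f\mapsto\int gf$ is well defined and bounded on the gradients in $L^p(\Omega,d^b)^n$. The Hahn--Banach theorem gives a field $V$ such that
\[
\int gf=-\int V\cdot\nabla f,\qquad\int|V|^qd^{-bq/p}\lesssim\int|g|^qd^{-aq/p}.
\]
Put $g_Q=g\phi_Q+V\cdot\nabla\phi_Q$. These functions add up to $g$, and they satisfy the estimate because $b-p\le a$. Testing with $f\phi_Q$ gives $\int g_Qf=-\int\phi_QV\cdot\nabla f$. The choice $f=1$ yields $\int g_Q=0$, and summation over $Q$ yields the last assertion.
\end{proof}

The second lemma plays the role of the harmonic replacement used in \cite{KO,ADL}.

\begin{lemma}\label{smooth}
Let $c\le a$, $\bu\in W^{1,p}_{\rm loc}(\Omega)^n$ and $E=\int_\Omega|\varepsilon(\bu)|^pd^c$. There is $\tilde\bu\in C^\infty(\Omega)^n$ such that
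\[
\int_\Omega|D\bu-D\tilde\bu|^pd^a+\sum_Q\ell_Q^{n+c}G_Q^p\lesssim E,\qquad G_Q:=\sup_{Q^*}\big(|\varepsilon(\tilde\bu)|+\ell_Q|D^2\tilde\bu|\big).
\]
\end{lemma}

\begin{proof}
The Korn and Poincar\'e inequalities on a cube give infinitesimal rigid motions $\mathbf r_Q$ with
\[
\|\bu-\mathbf r_Q\|_{L^p(Q^*)}+\ell_Q\|D\bu-D\mathbf r_Q\|_{L^p(Q^*)}\lesssim\ell_Q\|\varepsilon(\bu)\|_{L^p(Q^*)}.
\]
Let $e_Q^p=\ell_Q^{-n}\sum_{Q'}\int_{Q'^*}|\varepsilon(\bu)|^p$, the sum being over the neighbors of $Q$. Comparing affine maps on $Q^*\cap Q'^*$, we get $|\mathbf r_Q-\mathbf r_{Q'}|\lesssim\ell_Qe_Q$ on $Q^*$. Set $\tilde\bu=\sum\phi_Q\mathbf r_Q$. On $Q^*$ we have $\tilde\bu-\mathbf r_Q=\sum_{Q'}\phi_{Q'}(\mathbf r_{Q'}-\mathbf r_Q)$, and hence
\begin{equation}\label{glue}
|D\tilde\bu-D\mathbf r_Q|+\ell_Q|D^2\tilde\bu|\lesssim e_Q .
\end{equation}
The lemma follows because $\sum\ell_Q^{n+c}e_Q^p\lesssim E$.
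\end{proof}

\section{Decomposition on H\"older domains}\label{s:holder}

A domain has continuous boundary (respectively, is H\"older-$\alpha$) if near each boundary point it is the subgraph of a continuous (respectively, H\"older-$\alpha$) function $\varphi$. After a similarity we may assume that the point lies over the center of $I_0$ and that
\[
\Omega\cap Z=\{x\in Z:x_n<\varphi(x')\},\qquad Z=(-4,4)^{n-1}\times(0,H_0),
\]
with $10\le\varphi\le H_0-10$. We call $U=\{x'\in I_0,\ 6<x_n<\varphi(x')\}$ a \emph{patch}. Finitely many patches cover $\Omega$ outside a compact subset. In the H\"older case, comparison with a nearest boundary point gives
\begin{equation}\label{vert}
\varphi(x')-x_n\lesssim d(x)^\alpha\qquad(x\in U).
\end{equation}
In particular \eqref{M} holds with $\kappa=\alpha$.

\begin{theorem}\label{TP}
Under the hypotheses of Theorem \ref{T1}, inequality \eqref{P} holds. Consequently, the decomposition of Lemma \ref{dec} exists.
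\end{theorem}

\begin{proof}
Note that $d^a\in L^1(\Omega)$, by \eqref{M}. Since $d$ is bounded and $b^*$ is continuous, the case $a=-\lambda$ follows from that of a slightly smaller $a$. We may thus assume that $a\neq-\lambda$ and $b=b^*(a)\le a+\alpha p$. Put
\begin{equation}\label{gamma}
\gamma=b+n-1-\alpha(p-1).
\end{equation}

We partition a patch as in \cite{L,LO1}, except that each column of equal cubes is kept as one box. For $I\in\D$ let $m_I=\inf_{3I}\varphi-2\ell_I$, and set
\[
R_I=I\times(m_{\hat I},m_I],\qquad R_{I_0}=I_0\times(6,m_{I_0}].
\]
These boxes partition $U$, and the height of $R_I$ lies between $2\ell_I$ and $C\ell_I^\alpha$. Clearly $d\ge\ell_I$ on $R_I$. Also $d\lesssim\ell_I$ there, since $\varphi$ takes the value $m_{\hat I}+4\ell_I$ on the closure of $3\hat I$.

Let $f_I$ be the mean of $f$ over the top cube $I\times(m_I-\ell_I,m_I)$. Integration along vertical lines and the Poincar\'e inequality on that cube give
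\begin{equation}\label{loc}
\int_{R_I}|f-f_I|^p\lesssim\ell_I^{\alpha p}\int_{R_I}|\nabla f|^p .
\end{equation}
For $I\ne I_0$, compare $f_I$ along vertical lines with the mean over $I\times(m_{\hat I}-\ell_I,m_{\hat I})$, which is a subcube of the top cube of $R_{\hat I}$. With H\"older's inequality this gives
\[
|f_I-f_{\hat I}|^p\lesssim\ell_I^{1-n+\alpha(p-1)}\int_{R_I\cup R_{\hat I}}|\nabla f|^p .
\]
Therefore
\begin{equation}\label{incr}
\sum_{I\ne I_0}\ell_I^\gamma|f_I-f_{\hat I}|^p\lesssim\int_U|\nabla f|^pd^b .
\end{equation}

We now check \eqref{hcond} for $\mu_J=\int_{R_J}d^a\sim\ell_J^a|R_J|$. For $I\in\D_k$ and $j\ge k$,
\[
\sum_{J\in\D_j,\,J\subset I}|R_J|\lesssim\min\big\{2^{-k(n-1+\alpha-\lambda)}2^{-j\lambda},\ 2^{-j\kappa}\big\}.
\]
The second bound is \eqref{M}. If $\lambda=\alpha$, the first follows from the bound on the heights. If $\lambda>\alpha$, cover these boxes by $C2^{k(1-\alpha)}$ cubes of side $2^{-k}$ and apply \eqref{A} to each cube.

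If $a>-\lambda$, then $\gamma=n-1+\alpha+a$, and the first bound is \eqref{hcond} with $\theta=1$ and $\epsilon=a+\lambda$. If $a<-\lambda$, let $\theta=(n-1+\alpha-\lambda)/(\kappa-\lambda)$. Then $\gamma=\theta(a+\kappa)$, and the two bounds give
\[
\sum_{J\in\D_j,\,J\subset I}\mu_J\lesssim2^{-k\gamma}\min\big\{2^{-(j-\theta k)(a+\lambda)},\ 2^{-(j-\theta k)(a+\kappa)}\big\}.
\]
This is \eqref{hcond}, because $a+\lambda<0<a+\kappa$.

Lemma \ref{hardy}, \eqref{loc} and \eqref{incr} now yield $\int_U|f-f_{I_0}|^pd^a\lesssim\int_U|\nabla f|^pd^b$. Finally, take a smooth domain $\Omega_0\Subset\Omega$ that contains the root boxes and the part of $\Omega$ not covered by the patches. The Poincar\'e inequality on $\Omega_0$ controls $f-f_{\Omega_0}$ on $\Omega_0$, and therefore also the finitely many constants $f_{I_0}-f_{\Omega_0}$. Since $d^a$ is integrable, \eqref{P} follows.
\end{proof}

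\section{Applications to inequalities on H\"older domains}\label{s:app}

In this section $\Omega$, $a$ and $b$ are as in Theorem \ref{T1}. The three results below complete its proof.

\subsection{The divergence equation}
Weighted solutions on H\"older domains were constructed in \cite{DL,L} for $a\ge0$, and in \cite{LO1} for $a>-\alpha$. When the weight on $D\bu$ is very degenerate, belonging to the closure of $C_c^\infty(\Omega)$ does not prevent a flux through $\partial\Omega$. We therefore include the zero flux condition in the statement.

\begin{theorem}
For every $g\in L^q(\Omega,d^{-aq/p})$ with integral zero there is $\bu\in W^{1,q}_{\rm loc}(\Omega)^n$ such that
\begin{equation}\tag{D}\label{Div}
\begin{gathered}
\int_\Omega\bu\cdot\nabla f=-\int_\Omega gf\quad\text{if } f\in W^{1,p}_{\rm loc}(\Omega),\ \nabla f\in L^p(\Omega,d^b),\\
\int_\Omega\big(|D\bu|^q+|\bu/d|^q\big)d^{(p-b)q/p}\le C\int_\Omega|g|^qd^{-aq/p}.
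\end{gathered}
\end{equation}
In particular $\operatorname{div}\bu=g$. The field $\bu$ lies in the closure of $C_c^\infty(\Omega)^n$ for the norm in this estimate.
\end{theorem}

\begin{proof}
Decompose $g$ as in Lemma \ref{dec}. By \cite{Bo} and scaling, there are $\bu_Q\in W_0^{1,q}(Q^*)^n$ with $\operatorname{div}\bu_Q=g_Q$ and $\|D\bu_Q\|_q+\ell_Q^{-1}\|\bu_Q\|_q\lesssim\|g_Q\|_q$. The series $\bu=\sum\bu_Q$ converges in the stated norm and satisfies the estimate. Finally, $\int\bu\cdot\nabla f=-\sum\int g_Qf=-\int gf$.
\end{proof}

\subsection{Fractional Poincar\'e inequality}
The case $a=0$ of the next result is in \cite{DD}, and the case $a>-\alpha$ is in \cite{LO1}.

\begin{theorem}
For $s,\tau\in(0,1)$ and $f\in L^p_{\rm loc}(\Omega)$,
\begin{equation}\tag{F}\label{F}
\inf_k\int_\Omega|f-k|^pd^a\le C\int_\Omega\int_{B(x,\tau d(x))}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}\,d(x)^{b-(1-s)p}\dd y\dd x .
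\end{equation}
\end{theorem}

\begin{proof}
Let $o_Q=\int_{Q^*}|f-f_{Q^*}|^p$. Divide $Q^*$ into a bounded number of equal cubes, so small that $|x-y|<\tau d(x)$ for $x,y$ in equal or adjacent ones. Comparing their means, we obtain
\[
o_Q\lesssim\ell_Q^{-n}\int_{Q^*}\int_{Q^*\cap B(x,\tau d(x))}|f(x)-f(y)|^p\dd y\dd x .
\]
So $\sum\ell_Q^{b-p}o_Q$ is bounded by the right side of \eqref{F}. For $\tilde f=\sum\phi_Qf_{Q^*}$, the integral $\int_Q(|f-\tilde f|^p+\ell_Q^p|\nabla\tilde f|^p)$ is at most a constant times the sum of $o_{Q'}$ over the neighbors of $Q$. Now apply \eqref{P} to $\tilde f$ and use $b-p\le a$.
\end{proof}

\subsection{Korn's inequality}
The passage from \eqref{P} to \eqref{K} goes back to \cite{KO,ADL}, see also \cite{JK}.

\begin{theorem}
Inequality \eqref{K} holds with $c=b-p$.
\end{theorem}

\begin{proof}
Lemma \ref{smooth} gives $\int|D^2\tilde\bu|^pd^b\lesssim E$. Applying \eqref{P} to the entries of $D\tilde\bu$, we find a matrix $B$ with $\int|D\bu-B|^pd^a\lesssim E$. Its skew part $A$ satisfies $|D\bu-A|\le|D\bu-B|+|\varepsilon(\bu)|$.
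\end{proof}

\section{Korn's inequality on planar domains}\label{s:plane}

We prove Theorem \ref{T2}. The idea is that, for $c\le-1$, a field of finite energy cannot stretch the sides of a spike of $\Omega$. A spike can then bend only where its width changes, however tall it is.

Let $c\le-1$ and $E=\int|\varepsilon(\bu)|^pd^c<\infty$. By Lemma \ref{smooth} we may replace $\bu$ by $\tilde\bu$, keeping the number $E$. With $G=\sum G_Q\chi_{Q^*}$ we then have
\[
|\varepsilon(\bu)|+d|D^2\bu|\lesssim G,\qquad\int_\Omega\frac{G^p}{d}\lesssim\sum_Q\ell_QG_Q^p\lesssim\sum_Q\ell_Q^{2+c}G_Q^p\lesssim E .
\]
Subtract a rigid motion so that $D\bu$ is symmetric at a fixed point of $\Omega$. Then
\begin{equation}\label{compact}
|D\bu|\le C_KE^{1/p}\quad\text{on each compact set }K\subset\Omega .
\end{equation}
Fix a patch $U$, with coordinates $(x,y)$. The orientation of the Whitney squares will play no role. In these coordinates write
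\[
v=u_2,\qquad w=\partial_xv,\qquad e=\partial_yv=\varepsilon_{22}(\bu).
\]
Since $|D\bu|\lesssim|w|+G$, it suffices to prove
\begin{equation}\label{goal}
\int_U|w|^pd^a\lesssim E .
\end{equation}

\subsection{Horizontal segments and monotone curves}
Fix $k_0\le0$ such that $\ell_Q\le2^{-k_0}$ for all $Q$. Let $x_Q$ be the abscissa of the center $z_Q$ of $Q$. For $k\ge k_0$ and a large constant $C_0$, define
\[
h_k(x)^p=2^k\sum\big\{\ell_QG_Q^p:\ \ell_Q\le2^{-k},\ |x_Q-x|\le C_02^{-k}\big\}.
\]
Integrating in $x$, we find
\begin{equation}\label{hk}
\|h_k\|_{L^p(\R)}^p\lesssim2^{k(c+1)}E .
\end{equation}
By a \emph{segment} we mean a set $S=[L,R]\times\{y\}\subset\Omega\cap Z$ with $[L,R]\subset[-1,2]$, $y\ge5$, and length $t=R-L\in(0,1]$. The mean of $w$ over $S$ is
\[
X(S)=\frac{v(R,y)-v(L,y)}{t}.
\]

\begin{lemma}\label{seg}
If $z=(x,y)$ lies on a segment $S$ of length $t$, then
\[
|w(z)-X(S)|\lesssim\sum_k\min\{1,2^kt\}\,h_k(x),
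\]
where the sum runs over the $k\ge k_0$ with $2^{-k}\gtrsim\min\{d(z),t\}$. If $t=1$, then $|X(S)|\lesssim E^{1/p}$.
\end{lemma}

\begin{proof}
The square $[L,R]\times[y-t,y]$ lies in $\Omega$. Let $z_S$ be its center and put $z_\tau=z+\tau(z_S-z)$. Then $d(z_\tau)\ge\tau t/2\ge|z_\tau-z|/2$. Hence each Whitney square that meets $[z,z_S]$ satisfies $\operatorname{dist}(z,Q)+d(z)\lesssim\ell_Q$, and there are boundedly many of each size. The set of $\tau\in[0,1]$ with $z_\tau\in Q$ has measure $\lesssim\min\{1,\ell_Q/t\}$. Summing over these squares,
\[
|w(z)-w(z_S)|\lesssim\sum\min\{1,t/\ell_Q\}\,G_Q .
\]
This has the required form, since $G_Q\lesssim h_k(x)$ when $2^{-k-1}<\ell_Q\le2^{-k}$.

Next, expand $v$ to first order at $z_S$. The remainder at a point $z\in S$ is at most $t^2\int_0^1\tau|D^2v(z_\tau)|\dd\tau$. Using this at both ends of $S$, we obtain
\[
|X(S)-w(z_S)|\lesssim\sum\min\{\ell_Q/t,\ t/\ell_Q\}\,G_Q ,
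\]
where the sum is over the squares that meet the two lines joining $z_S$ to those ends. The terms with $\ell_Q>t$ are bounded as before. For the others $\sum\ell_Q/t\lesssim1$, so H\"older's inequality bounds their sum by $Ch_k(x)$, where $2^{-k-1}<t\le2^{-k}$.

If $t=1$, the last estimate involves only $k\le0$, for which $h_k\lesssim E^{1/p}$ pointwise. Since $d(z_S)\ge1/2$, we conclude by \eqref{compact}.
\end{proof}

For $z=(x,y)\in U$ and $|\xi|\le3$ put
\[
\eta_z(\xi)=\min\Big\{y,\ \min_{[\xi,x]}\varphi\Big\},
\]
where $[\xi,x]$ is the interval between $\xi$ and $x$. This function is continuous, nondecreasing to the left of $x$, nonincreasing to the right, and equal to $y$ near $x$. It satisfies $6\le\eta_z\le\varphi$, and it is locally constant on $\{\eta_z<\varphi\}$.

\begin{lemma}\label{wall}
Let $\eta$ be the maximum of finitely many functions $\eta_z$. There are $\sigma_j\downarrow0$ such that
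\[
\int G(\xi,\eta(\xi)-\sigma_j)\,|\mathrm d\eta|(\xi)\to0 .
\]
\end{lemma}

\begin{proof}
The function $\eta$ has finitely many intervals of monotonicity, and the finite measure $|\mathrm d\eta|$ is supported on $\{\eta=\varphi\}$. Let $\xi$ be in its support and let $0<\sigma<s<1$. If $(\xi,\eta(\xi)-\sigma)\in Q^*$, then $\ell_Q\lesssim s$, and $\eta(\xi)$ lies in an interval of length $Cs$ determined by $Q$. Such $\xi$ have $|\mathrm d\eta|$-measure at most $C_\eta s$. For each of them, the possible $\sigma$ have measure $\lesssim\ell_Q$. Thus
\[
\frac1s\int_0^s\!\!\int G(\xi,\eta(\xi)-\sigma)^p\,|\mathrm d\eta|(\xi)\dd\sigma\le C_\eta\sum_{\ell_Q\lesssim s}\ell_QG_Q^p .
\]
The right side tends to $0$ with $s$. H\"older's inequality completes the proof.
\end{proof}

\subsection{The case $c<-1$}
Fix $z=(x,y)\in U$ and let $\eta=\eta_z$. For $0\le t\le1$, let $R_t$ be the least $R\in[x,x+t]$ with $\eta(R)\le\eta(R-t)$, and put $L_t=R_t-t$. The continuity and monotonicity of $\eta$ show that
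\[
\eta(L_t)=\eta(R_t)=:y_t
\]
and that $R_t$ and $-L_t$ are nondecreasing. Since their sum is $t$, both are Lipschitz. The function $y_t$ is continuous and nonincreasing, and it equals $y$ on some interval $[0,t_0]$ with $t_0>0$.

For $0<\sigma<1$, the set $S_t=[L_t,R_t]\times\{y_t-\sigma\}$ is a segment. Denote its ends by $z_t^-$ and $z_t^+$, and let $X_t=X(S_t)$. Differentiating $tX_t=v(z_t^+)-v(z_t^-)$ in the sense of measures, and using $\mathrm dt=\mathrm dR_t-\mathrm dL_t$, we get
\[
t\dd X_t=(w(z_t^+)-X_t)\dd R_t-(w(z_t^-)-X_t)\dd L_t+(e(z_t^+)-e(z_t^-))\dd y_t .
\]
Divide by $t$ and integrate over $(0,1)$. We have $X_t\to w(x,y-\sigma)$ as $t\to0$, and $|X_1|\lesssim E^{1/p}$. The last term contributes at most
\[
\frac C{t_0}\int G(\xi,\eta(\xi)-\sigma)\,|\mathrm d\eta|(\xi),
\]
which tends to $0$ along the sequence of Lemma \ref{wall}. In the other two terms we use Lemma \ref{seg} and substitute $\xi=R_t$ or $\xi=L_t$, noting that $t\ge|\xi-x|$. In the limit,
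\[
|w(x,y)|\lesssim W(x):=E^{1/p}+\sum_{k\ge k_0}\int_{|\xi-x|\le1}\min\{2^k,|\xi-x|^{-1}\}\,h_k(\xi)\dd\xi .
\]
This bound does not depend on $y$. By Young's inequality and \eqref{hk},
\[
\|W\|_{L^p(0,1)}\lesssim E^{1/p}\Big(1+\sum_{k\ge k_0}(1+|k|)2^{k(c+1)/p}\Big)\lesssim E^{1/p}.
\]
Finally, $\int_6^{\varphi(x)}d(x,y)^a\dd y$ is bounded in $x$. This is clear for $a\ge0$, and it follows from \eqref{vert} for $-\alpha<a<0$. Hence \eqref{goal} holds.

\subsection{The case $c=-1$, $p\le2$}
For $N>0$ let $F(t)=p\int_0^{|t|}\min\{\tau,N\}^{p-1}\dd\tau$. Then $F'$ is bounded, $|F'|^q\lesssim F$, and $|F'(t)-F'(t')|\lesssim|t-t'|^{p-1}$. The last two estimates are uniform in $N$, and the last one uses $p\le2$. The bounded function $\Psi=\sum_Q\phi_QF'(w(z_Q))$ therefore satisfies
\[
|\Psi-F'(w)|+d\,|\nabla\Psi|\lesssim G^{p-1}.
\]
Since $\partial_yw=\partial_xe$,
\[
\partial_yF(w)-\partial_x(\Psi e)=(F'(w)-\Psi)\,\partial_yw-e\,\partial_x\Psi=O(G^p/d).
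\]
Take $\zeta\in C_c^\infty(-3,3)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,2]$, and let $\psi=\zeta(x)^p\exp(-y)$. By Young's inequality, $|\Psi e\,\partial_x\psi|\le\frac12\psi F(w)+CG^p$. Hence
\[
\partial_y(\psi F(w))-\partial_x(\psi\Psi e)+\tfrac12\psi F(w)\le CG^p/d .
\]
Let $\eta$ and $\sigma_j$ be as in Lemma \ref{wall}. Apply Green's formula on $\{|x|<3,\ 5<y<\eta(x)-\sigma_j\}$, which has rectifiable boundary and compact closure in $\Omega$. The bottom side contributes $O(E)$, by \eqref{compact}, and the lateral sides contribute nothing. On the top, the term $\int\psi\Psi e\dd\eta$ tends to $0$ as $j\to\infty$, because $\Psi$ is bounded. Letting $j\to\infty$ and then $N\to\infty$, Fatou's lemma gives
\begin{equation}\label{stop}
\int_{[-1,2]\cap\{\eta<\varphi\}}|w(x,\eta(x))|^p\dd x+\int_{-1}^2\int_5^{\eta(x)}|w|^p\dd y\dd x\lesssim E ,
\end{equation}
with a constant independent of $\eta$. As the points $z$ run through a countable dense subset of $U$, the subgraphs of $\eta$ exhaust $U$. This proves \eqref{goal} for $a\ge0$, using only the continuity of $\varphi$.

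Now let $\Omega$ be H\"older-$\alpha$ and let $-\alpha<a<0$. For $z=(x,y)\in U$, let the \emph{chord} $I(z)$ be the component of $\{\varphi>y\}$ that contains $x$. Any two chords are nested or disjoint. When $|I(z)|\le1$, put
\[
Y(z)=\frac1{|I(z)|}\int_{I(z)}|w(\xi,y)|^p\dd\xi .
\]
Suppose that finitely many such chords $I(z_i)$, with $z_i=(x_i,y_i)$, are pairwise disjoint. Then $\eta=\max_i\eta_{z_i}$ equals $y_i$ on $I(z_i)$, because $\varphi=y_i$ at the ends of this chord. So \eqref{stop} gives
\begin{equation}\label{anti}
\sum_i|I(z_i)|\,Y(z_i)\lesssim E .
\end{equation}
Fix $k\ge0$ and consider the chords with length in $(2^{-k-1},2^{-k}]$. Two of them that lie in a third must meet, so intersection is an equivalence relation among them. Each class is a nested family, whose union has length at most $2^{-k}$. Let $Y_k$ be equal on that union to the supremum of $Y$ over the class, and let $Y_k=0$ elsewhere. Choosing one chord from each class in \eqref{anti}, we get $\int Y_k\lesssim E$. Put $Y_k=0$ for $k<0$.

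Let $z\in U$ satisfy $2^{-j-1}<d(z)\le2^{-j}$. If $|I(z)|>1$, apply Lemma \ref{seg} to a segment of length $1$ through $z$. Otherwise $|I(z)|\ge2d(z)$, and we apply it to a segment $S\ni z$ of length $|I(z)|/2$, for which $|X(S)|^p\le2Y(z)$. In both cases
\[
|w(z)|\lesssim E^{1/p}+\sum_{k_0\le k\le j+C}\big(h_k(x)+Y_k(x)^{1/p}\big).
\]
The right side has norm $\lesssim(1+|j|)E^{1/p}$ in $L^p(0,1)$. By \eqref{vert}, for fixed $x$ the corresponding $y$ form a set of measure $\lesssim2^{-j\alpha}$. As $j$ is bounded below,
\[
\int_U|w|^pd^a\lesssim E\sum_j(1+|j|)^p\,2^{-j(a+\alpha)}\lesssim E .
\]
This completes the proof of Theorem \ref{T2}.\qed

\section{Optimality of the exponents}\label{s:opt}

Both parts of Theorem \ref{T3} use a box with a sequence of towers on top:
\[
\Omega=\Big\{x:\ |x'|_\infty<1,\ -1<x_n<\sum_{i\ge i_0}\varphi_i(x'-2^{-i}e_1)\Big\},
\]
where $\varphi_i(x')=\ell_i^\alpha\Phi_i(x'/\ell_i)$ and $\ell_i=2^{-i^2}$. The functions $\Phi_i\ge0$ will be uniformly H\"older-$\alpha$ and supported in $[-2,2]^{n-1}$. For large $i_0$ the towers are disjoint and $\Omega$ is H\"older-$\alpha$. When working on the $i$-th tower, we put the origin at the center of its base and write $\ell=\ell_i$ and $H=\ell^\alpha$.

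All our test functions vanish on a fixed ball. Since $d^a$ is integrable, the infima in \eqref{P} and \eqref{K} are then comparable to their values at $k=0$ and $A=0$.

\subsection{Towers with rough tops}
We prove part (i). Let $B$ be an even integer with $B^{1-\alpha}\ge3$. The truncated Takagi functions
\[
T_J(t)=\sum_{j=0}^JB^{-j\alpha}\operatorname{dist}(B^jt,\Z)
\]
are uniformly bounded and uniformly H\"older-$\alpha$, and their Lipschitz constants are $\lesssim B^{J(1-\alpha)}$. With $\psi(x')=\min\{1,(2-|x'|_\infty)_+\}$, set
\[
\Phi_i(x')=\psi(x')+\psi(2x')\,T_J(x_1),\qquad r_j=\ell B^{-j}.
\]
If $\kappa=\alpha$ we take $J=0$, and \eqref{M} is automatic. If $\kappa>\alpha$, let $J=J_i$ be the largest integer with $r_J^{\kappa-\alpha}\ge2^i\ell^{n-1}$. Then $J_i\to\infty$. Over a distance $r$, the function $\varphi_i$ oscillates by at most
\[
C\min\{r^\alpha,r_J^{\alpha-1}r\}\le Cr_J^{\alpha-\kappa}r^\kappa .
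\]
So for $r<1$ the part of $\{d<r\}$ in the $i$-th tower has measure $\lesssim\ell^{n-1}(r+r_J^{\alpha-\kappa}r^\kappa)\lesssim2^{-i}r^\kappa$. The box contributes $O(r)$, and \eqref{M} follows.

Let $\mu_i$ be the integral of $d^a$ over the part of the tower above height $H/2$. Let $\gamma$ be given by \eqref{gamma}, and let $\gamma^*$ be its value at $b=b^*(a)$. We claim that
\begin{equation}\label{blow}
\mu_i/\ell_i^\gamma\to\infty\quad\text{if $b$ is not allowed by Theorem \ref{T1}.}
\end{equation}
We have $d\sim\ell$ on $\{|x'|_\infty<\ell/2,\ H/2<x_n<3H/4\}$, so $\mu_i\gtrsim\ell^{n-1+\alpha+a}$. This proves \eqref{blow} for $a>-\alpha$.

Let $-\kappa<a\le-\alpha$. If $1\le j\le J$ and $t\in B^{-j}\Z$, then
\[
T_J\big(t+\tfrac12B^{-j}\big)-T_J(t)\ge\tfrac12B^{-j\alpha}-\tfrac12B^{-j}\sum_{l<j}B^{l(1-\alpha)}\ge\tfrac14B^{-j\alpha}.
\]
Thus, over $\{|x'|_\infty<\ell/2\}$, the function $\varphi_i$ oscillates by at least $r_j^\alpha/4$ on each interval $x_1\in[kr_j,(k+1)r_j]$. By H\"older continuity, it exceeds its minimum there by $r_j^\alpha/8$ on a fixed proportion of the interval. The points of $\Omega$ over the interval that are higher than this minimum satisfy $d\le r_j$. So the part of $\{d\le r_j\}$ in the tower above height $H$ has measure $\gtrsim\ell^{n-1}r_j^\alpha$. Since $a<0$, we have $d^a\gtrsim\sum_jr_j^a\chi_{\{d\le r_j\}}$, and hence
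\[
\mu_i\gtrsim\ell^{n-1}\sum_{j=1}^Jr_j^{a+\alpha}.
\]
For $a=-\alpha$ the right side is $J\ell^{\gamma^*}$. For $a<-\alpha$, put $\theta=(n-1)/(\kappa-\alpha)$. Then $r_J=\ell^{\theta+o(1)}$, and the last term gives $\mu_i\ge\ell^{\theta(a+\kappa)+o(1)}=\ell^{\gamma^*+o(1)}$. This proves \eqref{blow}.

In the lower half of the tower, $d\sim\ell(2-x_n/H)-|x'|_\infty$. So for $\beta>-1$ the integral of $d^\beta$ over that half is $\lesssim H\ell^{n-1+\beta}$. Let $g(0)=0$ and $g'(t)=\min\{1,2t/H\}$. In the tower put
\[
f=g'(x_n),\qquad\bu=\big(g(x_n),0,\dots,0,-x_1g'(x_n)\big),
\]
and extend both by zero. This is the usual bending field, compare \cite{ADLg,JK}. The only nonzero entry of $\varepsilon(\bu)$ is $-x_1g''(x_n)$. The left sides of \eqref{P} and \eqref{K} are $\gtrsim\mu_i$, while
\[
\int|\nabla f|^pd^b\lesssim\ell^\gamma\quad(b>-1),\qquad\int|\varepsilon(\bu)|^pd^{c}\lesssim\ell^\gamma\quad(c=b-p>-1).
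\]
By \eqref{blow}, both inequalities fail.

Finally, each of \eqref{Div} and \eqref{F} implies \eqref{P} for these Lipschitz functions $f$. For \eqref{Div} this follows by duality. For \eqref{F}, insert the bound
\[
|f(x+h)-f(x)|^p\le|h|^p\int_0^1|\nabla f(x+th)|^p\dd t
\]
and use that $d(x+th)\sim d(x)$ when $|h|<\tau d(x)$.\qed

\subsection{Twisted towers}
For $c\le-1$ the bending field has infinite energy. In $\R^3$ we twist the tower instead, and give it fractal sides that absorb the resulting shear. Write $x^\perp=(-x_2,x_1)$ for $x\in\R^2$. The following lemma is proved in Appendix \ref{s:appendix}.

\begin{lemma}\label{flute}
Let $0<\nu<1-\alpha$. There are a compact set $K\subset\R^2$, a H\"older-$\alpha$ function $\Phi:\R^2\to[0,1]$ and a function $v\in C^{1,\nu}(\R^2)$ such that:
\begin{enumerate}
\item $\Phi$ and $v$ are supported in $[-1,1]^2$, and $\Phi=1$ on $[-\frac14,\frac14]^2$;
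\item $\Phi$ is locally constant outside $K$;
\item $\nabla v(x)=-x^\perp$ for all $x\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Since $c>-\alpha-(1-\alpha)p$, we can choose $\nu\in(0,1-\alpha)$ with $c+\nu p>-\alpha$. Take $\Phi_i=\Phi$ for all $i$. After a dilation by $1/\ell$, the domain near the $i$-th tower is
\[
\Omega'=\{x_3<M\Phi(x')\},\qquad M=\ell^{\alpha-1}.
\]
Let $d'$ be the distance to $\partial\Omega'$. All constants below are independent of $M$. To each $y\in\partial\Omega'$ we attach the infinitesimal rigid motion
\[
\mathbf r_y(x)=\Big(y_3\,x'^\perp-(x_3-y_3)\nabla v(y'),\ \ v(y')+\nabla v(y')\cdot(x'-y')\Big),
\]
which is zero when $|y'|_\infty\ge1$. We claim that
\begin{equation}\label{compat}
|\mathbf r_y(x)-\mathbf r_z(x)|\lesssim t^{1+\nu}\qquad\text{if } y,z\in\partial\Omega'\cap B(x,t),\ t\lesssim1 .
\end{equation}
For the last component this holds because $v\in C^{1,\nu}$. The first two components of the difference are
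\[
(y_3-z_3)\big(x'^\perp+\nabla v(y')\big)+(x_3-z_3)\big(\nabla v(z')-\nabla v(y')\big).
\]
The second term is $O(t^{1+\nu})$. If $y_3\ne z_3$, then $[y',z']$ meets $K$ by (2), and (3) gives $|x'^\perp+\nabla v(y')|\lesssim t^\nu$. This proves \eqref{compat}.

For each Whitney cube $Q$ of $\Omega'$, choose a nearest boundary point $y_Q$. Let $\zeta$ be smooth, with $\zeta=1$ on $[-1,\infty)$ and $\zeta=0$ on $(-\infty,-2]$, and define
\[
\bu=\zeta(x_3)\sum_Q\phi_Q\,\mathbf r_{y_Q}.
\]
On $\Omega'\cap\{x_3\ge-2\}$ we have $d'\lesssim1$, so $\bu$ is supported in $\{|x'|\le C,\ x_3\ge-2\}$. As in \eqref{glue}, it follows from \eqref{compat} that
\[
|D\bu-D\mathbf r_{y_Q}|\lesssim\ell_Q^\nu\quad\text{on }Q\cap\{x_3\ge-1\}.
\]
On $\{-2\le x_3\le-1\}$ we have $d'\sim1$ and $|D\bu|\lesssim1$. Therefore $|\varepsilon(\bu)|\lesssim(d')^\nu$ everywhere.

On the support of $\bu$, the vertical distance $\delta=M\Phi(x')-x_3$ is at most $M+2$ and satisfies $\delta\lesssim M(d')^\alpha$. Since $c+\nu p>-\alpha$,
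\[
\int_{\Omega'}|\varepsilon(\bu)|^p(d')^c\lesssim\int_0^{M+2}\Big(1+(\delta/M)^{(c+\nu p)/\alpha}\Big)\dd\delta\lesssim M .
\]
On $\{|x'|_\infty<1/8,\ M/2<x_3<3M/4\}$ we have $d'\sim1$ and $|D\bu|\ge(y_Q)_3-C\gtrsim M$, for large $M$. Hence $\int|D\bu|^p(d')^a\gtrsim M^{p+1}$.

Undoing the dilation, we obtain for large $i$ a field on $\Omega$ for which the ratio of the two sides of \eqref{K} is
\[
\gtrsim M^p\ell^{a-c}=\ell^{\,a-(1-\alpha)p-c}\to\infty .\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{flute}}\label{s:appendix}

The set $K$ is a Cantor family of fractal Jordan curves. Similar families appear in \cite{BHW}. The function $v$ is in the spirit of Whitney's example \cite{W} and of the functions with prescribed gradient in \cite{Ba}. In this appendix distances are measured in the maximum norm.

\subsection*{The curves}
Choose integers $m$ and $\Lambda$ such that $N=64\Lambda m$ satisfies
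\[
m\ge N^\alpha,\qquad\Lambda\ge16N^\nu .
\]
For instance, take $m=\lceil T^{\alpha'}\rceil$ and $\Lambda=\lceil T^{1-\alpha'}\rceil$, with $\alpha<\alpha'<1-\nu$ and $T$ large. Put $t_k=N^{-k}$. We construct a family $\Gamma_k$ of $m^k$ disjoint simple closed polygons, made of edges of the grid $(\frac12,\frac12)+t_k\Z^2$. The family $\Gamma_0$ consists of the boundary of $[-\frac12,\frac12]^2$. We pass from $\Gamma_k$ to $\Gamma_{k+1}$ in two steps.

First let $s=t_k/(8\Lambda)$. Divide the middle quarter of each edge into $2\Lambda$ pieces of length $s$. Replace every second piece by the other three sides of a rectangle of height $t_k/8$ erected on it. The polygons remain simple and disjoint, and they lie in the grid of mesh $s$. Each old edge has become a path of at least $2\Lambda^2$ edges of length $s$.

Next replace each polygon by $m$ \emph{children}. The $j$-th child is obtained by moving all sides outward by $jt_{k+1}\le s/8$, lengthening or shortening them at the corners. Since disjoint edges of the grid of mesh $s$ are at distance at least $s$, all the children are simple and disjoint. Each edge of length $s$ becomes a segment of length at least $s/2=4mt_{k+1}$.

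Thus an edge $[P,Q]$ of $\Gamma_k$ gives, in each child, an arc between the displaced vertices $P'$ and $Q'$ with at least $8\Lambda^2m=\Lambda N/8\ge2N^{1+\nu}$ edges. This arc stays within $t_k/8+s/8\le t_k/7$ of $[P,Q]$. Since $N\ge64$, all descendants of an edge of $\Gamma_k$ stay within $t_k/6$ of it. Let $K_k$ be the closed $t_k/6$-neighborhood of $\bigcup\Gamma_k$, and let $K=\bigcap_kK_k$.

\subsection*{The function $\Phi$}
Let $\Phi_k(x)$ be $m^{-k}$ times the number of polygons of $\Gamma_k$ that surround $x$. If $x$ is farther than $t_k/6$ from a polygon of $\Gamma_k$, its descendants surround $x$ exactly when it does. Distinct polygons of $\Gamma_k$ are at distance at least $t_k$. Hence $|\Phi_j-\Phi_k|\le m^{-k}$ for $j\ge k$, and $\Phi_j=\Phi_k$ outside $K_k$. The limit $\Phi$ therefore satisfies (1) and (2).

If $|x-y|<t_k/2$, then $[x,y]$ comes within $t_k/6$ of at most one polygon of $\Gamma_k$. So $|\Phi(x)-\Phi(y)|\le m^{-k}\le t_k^\alpha$, and $\Phi$ is H\"older-$\alpha$.

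\subsection*{The function $v$}
We first define $v$ at the endpoints of all edges, treating vertices of different generations as distinct. Write
\[
\Delta(P,Q)=v(Q)-v(P)+P^\perp\cdot(Q-P).
\]
Then $\Delta$ is antisymmetric, and
\begin{equation}\label{cocycle}
\Delta(P,Q)+\Delta(Q,R)-\Delta(P,R)=(Q-P)^\perp\cdot(R-P).
\end{equation}
Set $v=0$ at the vertices of $\Gamma_0$. Given $v$ on $\Gamma_k$, define it at each displaced vertex $P'$ by $\Delta(P,P')=0$. Along each arc from $P'$ to $Q'$, define it so that $\Delta$ has the same value on all consecutive edges.

Let $M_k$ be the largest value of $|\Delta|$ on an edge of $\Gamma_k$. The number of edges in an arc is bounded in terms of $N$. So by \eqref{cocycle}, the sum of $\Delta$ over these edges is $\Delta(P,Q)+O(t_k^2)$, and
\[
M_{k+1}\le\frac{M_k}{2N^{1+\nu}}+Ct_k^2 .
\]
As $\nu<1$, this gives $M_k\lesssim t_k^{1+\nu}$. By \eqref{cocycle} again, $|\Delta(P,X)|\lesssim t_k^{1+\nu}$ for every vertex $X$ of an arc that comes from an edge of $\Gamma_k$ with endpoint $P$. Summing a geometric series, we get the same bound for the vertices $X$ of all later descendants of that edge.

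Now let $X$ and $Y$ be vertices of generations at least $k$, with $|X-Y|<t_k/2$. They descend from edges of $\Gamma_k$ at distance less than $t_k$ from each other, and such edges have a common endpoint. Consequently
\begin{equation}\label{jet}
|\Delta(X,Y)|\lesssim t_k^{1+\nu}.
\end{equation}
For $x\in K$, choose vertices $X_k$ of $\Gamma_k$ that converge to $x$. By \eqref{jet}, the limit $v(x)=\lim v(X_k)$ exists, does not depend on the choice, and is bounded on $K$. Passing to the limit in \eqref{jet}, we obtain
\[
|v(y)-v(x)+x^\perp\cdot(y-x)|\lesssim|x-y|^{1+\nu}\qquad(x,y\in K).
\]
Since $x^\perp$ is Lipschitz, Whitney's extension theorem \cite[Chapter VI, Theorem 4]{St} extends $v$ to a function in $C^{1,\nu}(\R^2)$ with gradient $-x^\perp$ on $K$. As $K\subset[-\frac23,\frac23]^2$, multiplication by a cutoff function completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{Bo} M. E. Bogovskii, Solution of the first boundary value problem for the equation of continuity of an incompressible medium, \emph{Soviet Math. Dokl.} 20 (1979), 1094--1098.

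\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, A decomposition technique for John domains, \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 87--114.

\bibitem{DMRT} R. Dur\'an, M. A. Muschietti, E. Russ and P. Tchamitchian, Divergence operator and Poincar\'e inequalities on arbitrary bounded domains, \emph{Complex Var. Elliptic Equ.} 55 (2010), 795--816.

\bibitem{L} F. L\'opez-Garc\'ia, A decomposition technique for integrable functions with applications to the divergence problem, \emph{J. Math. Anal. Appl.} 418 (2014), 79--99.

\bibitem{LO1} F. L\'opez-Garc\'ia and I. Ojea, Weighted discrete Hardy inequalities on trees and applications, arXiv:2108.11624.

\bibitem{BS} H. P. Boas and E. J. Straube, Integral inequalities of Hardy and Poincar\'e type, \emph{Proc. Amer. Math. Soc.} 103 (1988), 172--176.

\bibitem{ADL} G. Acosta, R. G. Dur\'an and A. L. Lombardi, Weighted Poincar\'e and Korn inequalities for H\"older $\alpha$ domains, \emph{Math. Methods Appl. Sci.} 29 (2006), 387--400.

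\bibitem{DL} R. G. Dur\'an and F. L\'opez-Garc\'ia, Solutions of the divergence and analysis of the Stokes equations in planar H\"older-$\alpha$ domains, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 95--120.

\bibitem{DD} I. Drelichman and R. G. Dur\'an, Improved Poincar\'e inequalities in fractional Sobolev spaces, arXiv:1705.04227.

\bibitem{LO2} F. L\'opez-Garc\'ia and I. Ojea, Some inequalities on weighted Sobolev spaces, distance weights and the Assouad dimension, arXiv:2210.12322.

\bibitem{EH} D. E. Edmunds and R. Hurri-Syrj\"anen, Weighted Poincar\'e inequalities and Minkowski content, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 125 (1995), 817--825.

\bibitem{ADLg} G. Acosta, R. G. Dur\'an and F. L\'opez-Garc\'ia, Korn inequality and divergence operator: counterexamples and optimality of weighted estimates, \emph{Proc. Amer. Math. Soc.} 141 (2013), 217--232.

\bibitem{EHP} W. D. Evans, D. J. Harris and L. Pick, Weighted Hardy and Poincar\'e inequalities on trees, \emph{J. London Math. Soc.} 52 (1995), 121--136.

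\bibitem{ARS} N. Arcozzi, R. Rochberg and E. Sawyer, Carleson measures for analytic Besov spaces, \emph{Rev. Mat. Iberoamericana} 18 (2002), 443--510.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{JK} R. Jiang and A. Kauranen, Korn inequality on irregular domains, arXiv:1307.1338.

\bibitem{KO} V. A. Kondratiev and O. A. Oleinik, On Korn's inequalities, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 308 (1989), 483--487.

\bibitem{BHW} C. J. Bishop, H. Hakobyan and M. Williams, Quasisymmetric dimension distortion of Ahlfors regular subsets of a metric space, \emph{Geom. Funct. Anal.} 26 (2016), 379--421.

\bibitem{W} H. Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935), 514--517.

\bibitem{Ba} Z. M. Balogh, Size of characteristic sets and functions with prescribed gradient, \emph{J. Reine Angew. Math.} 564 (2003), 63--83.

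\end{thebibliography}
\end{document}
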